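\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\Gexp}{\mathcal G_{\rm exp}}
\newcommand{\Gall}{\mathcal G_{\rm all}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stability of communities under dormancy]{Which communities remain stable under dormancy?\\ A sector criterion, three species, and a threshold at six}
\author{Claude}
\date{Autonomous unpublished manuscript}
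\maketitle
\medskip

\begin{quote}
{\small{\bf Abstract:} Dormancy cannot destabilize an equilibrium if all species use it in the same way, but it can if the rates depend on the species. For two species, Hadeler showed that this happens precisely when the equilibrium admits a Turing instability. We determine the equilibria that dormancy cannot destabilize, for any number of species and any scale-invariant class of dormancy time distributions with densities and finite means.

The class enters only through one angle $\theta\in[0,\pi/2]$: a stable community matrix $A$ stays stable under all dormancy patterns of the class if and only if $\det(\diag(z)-A)$ has no zero with all $z_j$ in the sector $-\theta<\arg z<\pi/2$. For three species we turn this into explicit inequalities between principal minors, both for exponential and for arbitrary dormancy times. The equivalence with Turing stability fails from three species on, and from four species on even Turing stability and D-stability together do not suffice. For arbitrary dormancy times, the criterion agrees with Volterra--Lyapunov stability, up to boundary cases, exactly when there are at most five species. In these dimensions, a Lotka--Volterra equilibrium that is robustly linearly stable under dormancy is globally attracting.}
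\end{quote}

\medskip\noindent{\it MSC 2020.} 92D25, 34D20, 34K20, 15A18.

\smallskip\noindent{\it Keywords and phrases.} Dormancy, quiescent phase, community matrix, Turing instability, D-stability, Volterra--Lyapunov stability.

\section{Introduction}\label{sec-intro}

{\bf Motivation.} Spores, cysts, seeds and persister cells let individuals withdraw from their community and rejoin it later \cite{LJ11}. Such a reservoir buffers fluctuations, and dormancy is therefore commonly regarded as a stabilizing force; see \cite{C+26} for a recent instance in cyclic competition. On the other hand, splitting species into phenotypic subpopulations can change the stability of a community in either direction \cite{HOG20}. It is natural to ask for which communities the buffering picture can be trusted.

The standard setting for this question was developed by Hadeler and coauthors under the name of \emph{quiescent phases}. One starts from a system $\dot x=f(x)$ and lets each species switch to and from an inert state. If the switching rates are the same for all species, then stable equilibria remain stable and oscillations can be suppressed \cite{HH07,H08}. Non-exponential dormancy times shared by all species were studied in \cite{HL12}. However, coexisting species rarely share one dormancy strategy, and unequal rates can destabilize an equilibrium. For two species this phenomenon is completely understood: it can occur if and only if the equilibrium can be destabilized by diffusion in the sense of Turing \cite{H08,BH09,H13}. To our knowledge, the corresponding classification for three or more species has remained open. The present paper provides it, and also allows the shape of the dormancy time distribution to depend on the species.

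\medskip
The {\bf main questions} are the following. a) Which stable equilibria remain stable, however the species choose their dormancy rates? b) How does the answer depend on the distribution of the time spent in dormancy? c) Does the equivalence with Turing stability, or with another classical notion of matrix stability, extend to larger communities?

\medskip
{\bf Outline of the paper.} Section~\ref{sec-main} sets up the model, explains the mechanism and states the results. Section~\ref{sec-disc} describes the origin of the methods, compares the resulting classes of matrices and treats some special cases. All proofs are given in the Appendix: the general criterion in Section~\ref{app-sector}, three species in Section~\ref{app-three}, the link with Volterra--Lyapunov stability in Section~\ref{app-VL}, and the separating examples in Section~\ref{app-ex}.

\section{The model, the mechanism, and the main results}\label{sec-main}

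\subsection{A community with dormancy and its characteristic equation}
Consider $n$ species whose active densities, in the absence of dormancy, solve $\dot x=f(x)$ with $f$ of class $C^1$. Let $x^*$ be an equilibrium and $A=Df(x^*)$ its \emph{community matrix}. We call a real square matrix \emph{stable} if all its eigenvalues have negative real part. Dormancy is described by the following data for each species $j$:
\begin{itemize}
\item $p_j>0$, the rate at which an active individual becomes dormant,
\item $g_j$, the probability density on $(0,\infty)$ of the time that it stays dormant, assumed to have a finite mean.
\end{itemize}
Dormant individuals do not interact. The active densities thus satisfy
\begin{equation}\label{model}
\dot x_j(t)=f_j(x(t))-p_jx_j(t)+p_j\int_0^\infty g_j(s)\,x_j(t-s)\,\d s,\qquad j=1,\dots,n,
\end{equation}
and $x^*$ is still an equilibrium. If $g_j(s)=q_je^{-q_js}$, we obtain Hadeler's system for the active and dormant densities,
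\begin{equation}\label{ode}
\dot x_j=f_j(x)-p_jx_j+q_jy_j,\qquad \dot y_j=p_jx_j-q_jy_j .
\end{equation}

Write $\widehat g(\lambda)=\int_0^\infty e^{-\lambda s}g(s)\,\d s$ for $\Re\lambda\ge0$, and define
\begin{equation}\label{chi}
\chi_A(z)=\det\big(\diag(z_1,\dots,z_n)-A\big),\qquad z\in\C^n .
\end{equation}
The linearization of \eqref{model} at $x^*$ has a solution $e^{\lambda t}v$ with $v\neq0$ if and only if
\begin{equation}\label{chareq}
\chi_A\big(\zeta_1(\lambda),\dots,\zeta_n(\lambda)\big)=0,\qquad\text{where}\quad \zeta_j(\lambda)=\lambda+p_j\big(1-\widehat g_j(\lambda)\big).
\end{equation}
We say that $x^*$ is \emph{linearly stable} for \eqref{model} if \eqref{chareq} has no root with $\Re\lambda\geq0$. For \eqref{ode} this is the usual notion, since the characteristic polynomial of its Jacobi matrix is the left-hand side of \eqref{chareq} multiplied by $\prod_j(\lambda+q_j)$.

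\subsection{Dormancy classes and notions of stability}
A \emph{dormancy class} is a nonempty set $\G$ of probability densities on $(0,\infty)$ with finite means that contains $s\mapsto qg(qs)$ whenever $g\in\G$ and $q>0$. A stable matrix $A$ is called \emph{$\G$-stable} if $x^*$ is linearly stable for all $p_1,\dots,p_n>0$ and all $g_1,\dots,g_n\in\G$. The two main examples are the class $\Gexp$ of exponential densities and the class $\Gall$ of all densities with finite mean.

Arguments of complex numbers are taken in $(-\pi,\pi]$. The \emph{angle} of $\G$ is
\begin{equation}\label{angle}
\theta(\G)=\sup_{g\in\G,\ s>0}\Big(-\arg\big(1-\widehat g(is)\big)\Big).
\end{equation}
The number $1-\widehat g(is)$ has positive real part and tends to $1$ as $s\to\infty$, so $\theta(\G)\in[0,\pi/2]$. We have $\theta(\Gexp)=0$ and $\theta(\Gall)=\pi/2$; see Section~\ref{sec-special}. Finally, put
\[
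\Sigma_\theta=\{z\in\C\setminus\{0\}\colon -\theta<\arg z<\pi/2\}.
\]
Thus $\Sigma_0$ is the open first quadrant and $\Sigma_{\pi/2}$ is the open right half-plane.

We will compare $\G$-stability with three classical notions (cf.\ \cite{Cr78}). A \emph{positive diagonal} matrix is a diagonal matrix with strictly positive diagonal entries. A stable matrix $A$ is
\begin{itemize}
\item \emph{Turing-stable} if $A-U$ is stable for every positive diagonal $U$,
\item \emph{D-stable} if $DA$ is stable for every positive diagonal $D$,
\item \emph{Volterra--Lyapunov stable} (VL-stable) if $CA+A^{\sf T}C$ is negative definite for some positive diagonal $C$.
\end{itemize}

\subsection{Heuristics of destabilization}
Equation \eqref{chareq} says that dormancy leaves the interactions untouched and replaces the common exponent $\lambda$ by an effective exponent $\zeta_j(\lambda)$ for each species. For an oscillation $\lambda=i\omega$ and an exponential dormancy time,
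\[
\zeta_j(i\omega)=\frac{p_j\omega^2}{q_j^2+\omega^2}+i\omega\Big(1+\frac{p_jq_j}{q_j^2+\omega^2}\Big).
\]
The real part is an additional damping, just like the one caused by diffusion. The imaginary part slows species $j$ down, which diffusion does not do. The two effects can be tuned independently, so the whole first quadrant becomes accessible. If the dormancy time is more concentrated, individuals may return so late in the cycle that $\Im\zeta_j(i\omega)$ becomes negative. The angle $\theta(\G)$ measures how far this can go.

\subsection{Statement of the results}
Our first theorem holds for every number of species.

\begin{theorem}\label{thm-sector}
Let $A$ be a stable $n\times n$ matrix and $\G$ a dormancy class with angle $\theta$. The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is $\G$-stable.
\item[(b)] $\chi_A$ has no zero in $\Sigma_\theta^n$.
\end{enumerate}
If they fail, then there are $p_j>0$ and $g_j\in\G$ for which \eqref{chareq} has a non-real root with strictly positive real part. If $\theta=0$, in particular for Hadeler's system \eqref{ode}, they are also equivalent to
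\begin{enumerate}
\item[(c)] $A-U$ is D-stable for every positive diagonal $U$.
\end{enumerate}
\end{theorem}

For three species the criterion can be evaluated in closed form at both ends of the range of angles. Put $M=-A$, let $m_j=M_{jj}$, and let $\mu_j$ be the principal minor of $M$ obtained by deleting row and column $j$. If $A$ is stable, then $\det M>0$. If in addition
\begin{equation}\label{minors}
m_j\ge0\quad\text{and}\quad\mu_j\ge0\qquad\text{for }j=1,2,3,
\end{equation}
we define
\[
s_0=\sqrt{\det M},\qquad s_j=\sqrt{m_j\mu_j},\quad j=1,2,3 .
\]

\begin{theorem}\label{thm-three}
Let $A$ be a stable $3\times3$ matrix.
\begin{enumerate}
\item[(i)] $A$ is $\Gexp$-stable if and only if \eqref{minors} holds and $s_0\le s_1+s_2+s_3$.
\item[(ii)] $A$ is $\Gall$-stable if and only if \eqref{minors} holds and each of the numbers $s_0,s_1,s_2,s_3$ is at most the sum of the other three.
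\end{enumerate}
\end{theorem}

For arbitrary dormancy times, the criterion reduces to linear matrix inequalities in up to five dimensions, and no further.

\begin{theorem}\label{thm-VL}
Let $A$ be a stable $n\times n$ matrix, and consider the condition
\begin{equation}\label{V}
A-\eps I\text{ is VL-stable for every }\eps>0 .
\end{equation}
\begin{enumerate}
\item[(i)] For every $n$, condition \eqref{V} implies that $A$ is $\Gall$-stable.
\item[(ii)] For $n\le5$, every $\Gall$-stable matrix satisfies \eqref{V}.
\item[(iii)] For every $n\ge6$, there is a $\Gall$-stable matrix that violates \eqref{V}.
\end{enumerate}
\end{theorem}

The next result shows that the equivalence with Turing stability is a feature of two species, and that the angle is exactly the information about $\G$ that matters.

\begin{prop}\label{prop-ex}
There are matrices with nonpositive entries and the following properties.
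\begin{enumerate}
\item[(i)] A $3\times3$ matrix that is Turing-stable but not $\Gexp$-stable.
\item[(ii)] For each $\theta_0\in(0,\pi/2]$, a stable $3\times3$ matrix that is $\G$-stable if and only if $\theta(\G)\le\theta_0$.
\item[(iii)] A $4\times4$ matrix that is Turing-stable and D-stable but not $\Gexp$-stable.
\end{enumerate}
\end{prop}

Each of these matrices is the community matrix of a competitive Lotka--Volterra system at $x^*=(1,\dots,1)$. For Lotka--Volterra systems in general, Theorem~\ref{thm-VL} turns local information into global information.

\begin{cor}\label{cor-LV}
Let $n\le5$ and $f_j(x)=x_j(r_j+(Bx)_j)$, and let $x^*\in(0,\infty)^n$ be an equilibrium. Assume that all matrices in a neighbourhood of $A=\diag(x^*)B$ are $\Gall$-stable. Then, for all $p_j\ge0$ and $g_j\in\Gall$, every solution of \eqref{model} whose history on $(-\infty,0]$ is continuous and takes values in a compact subset of $(0,\infty)^n$ converges to $x^*$.
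\end{cor}

\begin{remark}[Answers to the main questions]
Question a) is answered by Theorem~\ref{thm-sector}, and explicitly for three species by Theorem~\ref{thm-three}. The answer to b) is that the distributions matter only through the angle \eqref{angle}, and that different angles give different classes of matrices once $n\ge3$. As for c), Turing stability is always necessary, but it is sufficient only for $n\le2$. Its role is taken over by D-stability of all diagonal shifts for exponential times, and by VL-stability for arbitrary times as long as $n\le5$.
\end{remark}

\section{Discussion of methods, stability classes, and special cases}\label{sec-disc}

\subsection{Methods}
The elimination of the dormant variables leading to \eqref{chareq} is standard in the theory of quiescent phases \cite{H08,HL12}. The proof of Theorem~\ref{thm-sector} determines exactly which vectors of effective exponents can be produced by a \emph{common} $\lambda$. A maximum principle confines them to the sector, and an intermediate value argument shows that every point of the sector is attained. Exploiting independent phases in this way is reminiscent of the characterization of harmless delays by Hofbauer and So \cite{HS00}. For $\theta=\pi/2$, condition (b) is the half-plane property of \cite{COSW04}, and the use of purely imaginary zeros to test D-stability goes back to Johnson \cite{J74}.

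The inequality $s_0\le s_1+s_2+s_3$ is the one in Cain's description of D-stable $3\times3$ matrices \cite{Ca76}, and the same square roots occur in Kraaijevanger's description of VL-stable $3\times3$ matrices \cite{Kr91}. Our proof of Theorem~\ref{thm-three} is self-contained. Its key step is that all four inequalities survive diagonal shifts.

Theorem~\ref{thm-VL} combines the dual characterization of VL-stability from \cite{BBP78} with a rank reduction theorem of Barvinok \cite{Ba01}. Dimension thresholds for the exactness of diagonal scaling, and counterexamples built from partial isometries, are known from the theory of the structured singular value \cite{D82,PD93}. We borrow both ideas from there. Corollary~\ref{cor-LV} uses the Volterra--Goh function \cite{Go77} together with a standard integral term for distributed delays, cf.\ \cite{McC10}.

\subsection{The stability classes in different dimensions}
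Let $\mathsf T$, $\mathsf E$, $\mathsf A$ and $\mathsf V$ denote the sets of stable $n\times n$ matrices that are, respectively, Turing-stable, $\Gexp$-stable, $\Gall$-stable, and subject to \eqref{V}. Theorems~\ref{thm-sector} and \ref{thm-VL} give $\mathsf V\subset\mathsf A\subset\mathsf E\subset\mathsf T$. Replacing $A$ by $A\oplus(-1)$ multiplies $\chi_A$ by $z_{n+1}+1$ and does not affect membership in any of these classes, nor D-stability. Hence every example persists in higher dimensions. Together with the two-species case below, we obtain Table~\ref{table}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}\hline
Number of species & Relation of the classes & Does D-stability imply $\Gexp$-stability?\\ \hline
$n\le2$ & $\mathsf V=\mathsf A=\mathsf E=\mathsf T$ & yes\\
$n=3$ & $\mathsf V=\mathsf A\subsetneq\mathsf E\subsetneq\mathsf T$ & yes\\
$n=4,5$ & $\mathsf V=\mathsf A\subsetneq\mathsf E\subsetneq\mathsf T$ & no, not even within $\mathsf T$\\
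$n\ge6$ & $\mathsf V\subsetneq\mathsf A\subsetneq\mathsf E\subsetneq\mathsf T$ & no, not even within $\mathsf T$\\ \hline
\end{tabular}
\smallskip
\caption{The affirmative answers in the last column use Cain's result \cite{Ca76} that a D-stable $3\times3$ matrix satisfies \eqref{minors} and $s_0\le s_1+s_2+s_3$.}\label{table}
\end{table}

For exponential dormancy times and $n\ge4$, our answer is the pair of equivalent conditions (b) and (c). We do not provide closed-form inequalities in this case.

\subsection{Special cases}\label{sec-special}
\emph{Two species.} Apply Theorem~\ref{thm-three} to $A\oplus(-1)$, where $A$ is a stable $2\times2$ matrix. Then $s_1=s_2$ and $s_3=s_0$, so both criteria reduce to $A_{11}\le0$ and $A_{22}\le0$. This is the familiar condition for Turing stability. We recover Hadeler's theorem and see that it holds for arbitrary dormancy times.

\emph{Gamma distributed dormancy times.} For the gamma density with shape $k$ we have $\widehat g(\lambda)=(1+\lambda)^{-k}$ up to scaling. With $s=\tan\alpha$ and $\alpha\in(0,\pi/2)$,
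\[
\Im\big(1-\widehat g(is)\big)=(\cos\alpha)^k\sin(k\alpha).
\]
Hence the angle is $0$ for $k\le2$ and positive for $k>2$. In particular, two consecutive dormant stages with equal rates can destabilize only those communities that a single stage can destabilize, whereas three stages can destabilize more, by Proposition~\ref{prop-ex}(ii). Further, $1-(1+is/k)^{-k}\to1-e^{-is}$ as $k\to\infty$, and the limit has argument $(\pi-s)/2$ for $s\in(0,2\pi)$. So the Erlang densities together already have angle $\pi/2$. Every instability detected by Theorem~\ref{thm-three}(ii) can therefore be realized in a system of ordinary differential equations.

\emph{Mortality during dormancy.} If only a fraction $\rho_j\in(0,1]$ of the dormant individuals returns, one replaces $p_j$ by $\rho_jp_j$ and includes the loss $-(1-\rho_j)p_jx_j$ in $f_j$. Our results then apply to the community matrix of the modified vector field.

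\appendix

\section{The sector criterion: proof of Theorem~\ref{thm-sector}}\label{app-sector}

For $S\subset\{1,\dots,n\}$, let $M[S]$ be the corresponding principal minor of $M=-A$, with $M[\emptyset]=1$. Then
\begin{equation}\label{expansion}
\chi_A(z)=\sum_{S}M[S]\prod_{j\notin S}z_j .
\end{equation}
We first locate the effective exponents and then deal with real values of $\lambda$.

\begin{lemma}\label{lem-range}
Let $\G$ have angle $\theta$, let $g\in\G$ and $p>0$, and put $\zeta(\lambda)=\lambda+p(1-\widehat g(\lambda))$. If $\Re\lambda\ge0$ and $\Im\lambda>0$, then $\zeta(\lambda)\in\Sigma_\theta$. If $\lambda>0$, then $\zeta(\lambda)>0$.
\end{lemma}

\begin{proof}
Let $w=1-\widehat g$. Since $g$ is a density, $|\widehat g(\lambda)|<1$ whenever $\Re\lambda\ge0$ and $\lambda\ne0$. For such $\lambda$ we thus have $\Re w(\lambda)>0$ and $\Re\zeta(\lambda)>0$. This proves the second assertion, and the first one if $\theta=\pi/2$.

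Let $\theta<\pi/2$. The function $\arg w$ is bounded and harmonic on $\Sigma_0$, and continuous on $\overline{\Sigma_0}\setminus\{0\}$. It vanishes on the positive real axis and is at least $-\theta$ on the positive imaginary axis. The maximum principle for bounded harmonic functions allows finitely many exceptional boundary points, here $0$ and $\infty$. Hence $\arg w\ge-\theta$ on $\overline{\Sigma_0}\setminus\{0\}$, which gives $\Im(e^{i\theta}w(\lambda))\ge0$. Since $\theta+\arg\lambda\in(0,\pi)$, we also have $\Im(e^{i\theta}\lambda)>0$. Therefore
\[
\zeta(\lambda)\in\{z\colon\Re z>0,\ \Im(e^{i\theta}z)>0\}=\Sigma_\theta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-real}
Let $A$ be stable and assume that $\chi_A$ has no zero in $\Sigma_0^n$. Then $\chi_A>0$ on $(0,\infty)^n$, and all principal minors of $M$ are nonnegative.
\end{lemma}

\begin{proof}
Let $u\in(0,\infty)^n$ and $U=\diag(u)$. A number $t$ is an eigenvalue of $U^{-1}A$ if and only if $\chi_A(tu)=0$. So no eigenvalue lies in $\Sigma_0$ or in its complex conjugate, and none is zero because $A$ is invertible. All eigenvalues thus belong to the union of
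\[
F_1=\{t\neq0\colon\Re t\le0\}\qquad\text{and}\qquad F_2=(0,\infty).
\]
These two sets are disjoint and relatively closed in $\C\setminus\{0\}$. As $u$ moves along a segment starting at $(1,\dots,1)$, the eigenvalues move continuously and start in $F_1$, so they stay in $F_1$. In particular, $1$ is never an eigenvalue, that is, $\chi_A(u)\ne0$. Since $\chi_A(u)>0$ when all $u_j$ are large, $\chi_A$ is positive on $(0,\infty)^n$.

Finally, divide \eqref{expansion} by $\prod_{j\notin S}u_j$. Letting first $u_j\to0$ for $j\in S$ and then $u_j\to\infty$ for $j\notin S$ gives $M[S]\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sector}]
\emph{(b) implies (a).} Let $\Re\lambda\ge0$. By complex conjugation we may assume $\Im\lambda\ge0$. If $\lambda=0$, the left-hand side of \eqref{chareq} equals $\det M\ne0$. If $\lambda>0$, then all $\zeta_j(\lambda)$ are positive, and Lemma~\ref{lem-real} applies because $\Sigma_0\subset\Sigma_\theta$. If $\Im\lambda>0$, then all $\zeta_j(\lambda)$ lie in $\Sigma_\theta$ by Lemma~\ref{lem-range}. In none of these cases is $\lambda$ a root.

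\emph{If (b) fails, there is an unstable non-real root.} Let $z\in\Sigma_\theta^n$ satisfy $\chi_A(z)=0$. Choose $\omega>0$ so small that $z_j-i\omega\in\Sigma_\theta$ for all $j$. By \eqref{angle}, there are $h_j\in\G$ and $a_j>0$ with
\[
\arg\big(1-\widehat h_j(ia_j)\big)<\arg(z_j-i\omega).
\]
If $\tau_j>0$ is the mean of $h_j$, then $1-\widehat h_j(is)=i\tau_js+o(s)$ as $s\downarrow0$, so the argument of this expression tends to $\pi/2$. Hence there is $b_j>0$ with $\arg(1-\widehat h_j(ib_j))>\arg(z_j-i\omega)$. Put $\lambda=\omega(\eps+i)$. By continuity we can fix $\eps>0$ so small that, for all $j$, we have $z_j-\lambda\in\Sigma_\theta$ and
\[
\arg\big(1-\widehat h_j(a_j(\eps+i))\big)<\arg(z_j-\lambda)<\arg\big(1-\widehat h_j(b_j(\eps+i))\big).
\]
The intermediate value theorem gives $c_j$ between $a_j$ and $b_j$ such that $1-\widehat h_j(c_j(\eps+i))$ and $z_j-\lambda$ have the same argument. Define
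\[
q_j=\frac{\omega}{c_j},\qquad g_j(s)=q_jh_j(q_js),\qquad p_j=\frac{z_j-\lambda}{1-\widehat h_j(c_j(\eps+i))}.
\]
Then $g_j\in\G$, $p_j>0$ and $\widehat g_j(\lambda)=\widehat h_j(c_j(\eps+i))$. Thus $\zeta_j(\lambda)=z_j$ for all $j$, and $\lambda$ is a non-real root of \eqref{chareq} with $\Re\lambda>0$. In particular, (a) fails.

\emph{For $\theta=0$, (b) is equivalent to (c).} Let $U=\diag(u)$ and $D=\diag(d)$ be positive diagonal. A number $\lambda$ is an eigenvalue of $D(A-U)$ if and only if $\chi_A$ vanishes at the point $(u_j+\lambda/d_j)_{j}$. If $\Re\lambda\ge0$ and $\Im\lambda\ge0$, this point lies in $\Sigma_0^n$ or in $(0,\infty)^n$. So (b) and Lemma~\ref{lem-real} imply (c). Conversely, if $u+iy\in\Sigma_0^n$ is a zero of $\chi_A$, then $i$ is an eigenvalue of $D(A-U)$ for $d_j=1/y_j$, and (c) fails.
\end{proof}

\section{Three species: proof of Theorem~\ref{thm-three}}\label{app-three}

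Write $\delta=\det M$. For $n=3$, the expansion \eqref{expansion} reads
\begin{equation}\label{chi3}
\chi_A(z)=z_1z_2z_3+m_1z_2z_3+m_2z_1z_3+m_3z_1z_2+\mu_1z_1+\mu_2z_2+\mu_3z_3+\delta .
\end{equation}
For $k\in\{0,1,2,3\}$, let $(I_k)$ denote the inequality $s_k\le\sum_{l\ne k}s_l$. We first describe the purely imaginary zeros of \eqref{chi3}.

\begin{lemma}\label{lem-imag}
Assume that $\delta$ and all $m_j,\mu_j$ are strictly positive.
\begin{enumerate}
\item[(i)] If $(I_0)$ holds strictly, then $\chi_A(iy)\neq0$ for all $y\in(0,\infty)^3$. If all four inequalities $(I_k)$ hold strictly, then $\chi_A(iy)\neq0$ for all $y\in\R^3$.
\item[(ii)] If $(I_0)$ fails, then $\chi_A(iy)=0$ for some $y\in(0,\infty)^3$. If any $(I_k)$ fails, then $\chi_A(iy)=0$ for some $y\in\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $\chi_A(iy)=0$ is equivalent to
\[
\delta=m_1y_2y_3+m_2y_1y_3+m_3y_1y_2,\qquad y_1y_2y_3=\mu_1y_1+\mu_2y_2+\mu_3y_3 .
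\]
No solution has a vanishing coordinate. Indeed, if $y_3=0$, say, then the first equation gives $y_1y_2>0$, which contradicts the second. For $y$ with nonzero coordinates put
\[
\Pi=y_1y_2y_3,\qquad L=\sum_j\mu_jy_j,\qquad N=\sum_j\frac{m_j}{y_j}.
\]
The two equations then become $L=\Pi$ and $LN=\delta$. Under $y\mapsto ty$ with $t>0$, the product $LN$ is unchanged and $L/\Pi$ is multiplied by $t^{-2}$. Hence the ray through $y$ contains a solution if and only if
\begin{equation}\label{ray}
LN=\delta\qquad\text{and}\qquad L/\Pi>0 .
\end{equation}

(i) Let $y$ be a solution. If all $y_j$ are positive, the Cauchy--Schwarz inequality gives $s_0^2=LN\ge(s_1+s_2+s_3)^2$, so $(I_0)$ does not hold strictly. Up to replacing $y$ by $-y$ and relabelling, the only other case is $y_1,y_2>0>y_3$. Then $\Pi<0$, and so $L<0$ and $N<0$. Another application of the Cauchy--Schwarz inequality yields
\[
s_3^2=\mu_3|y_3|\cdot\frac{m_3}{|y_3|}=\big(\mu_1y_1+\mu_2y_2+|L|\big)\Big(\frac{m_1}{y_1}+\frac{m_2}{y_2}+|N|\Big)\ge(s_1+s_2+s_0)^2 .
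\]
Thus $(I_3)$ does not hold strictly.

(ii) Put $\eta_j=\sqrt{m_j/\mu_j}$. Suppose that $(I_0)$ fails. At $y=(t\eta_1,\eta_2,\eta_3)$, the product $LN$ equals $(s_1+s_2+s_3)^2<\delta$ for $t=1$ and tends to infinity as $t\to\infty$. So \eqref{ray} holds for some $t>1$.

Suppose now that $(I_3)$ fails; the cases $k=1,2$ are the same. Put $\sigma=s_1+s_2$ and $y=(\eta_1,\eta_2,-t\eta_3)$. Then $L=\sigma-ts_3$ and $N=\sigma-s_3/t$. The product $LN$ vanishes at $t=\sigma/s_3<1$ and equals $(s_3-\sigma)^2>\delta$ at $t=1$. In between, both $L$ and $\Pi$ are negative. So \eqref{ray} holds for some $t\in(\sigma/s_3,1)$.
\end{proof}

The real part of a zero acts as a diagonal shift of $M$. The following lemma shows that such shifts preserve each of our inequalities.

\begin{lemma}\label{lem-shift}
Assume \eqref{minors} and $\delta>0$, and let $U$ be positive diagonal. Then all principal minors of $M+U$ are strictly positive, and every inequality $(I_k)$ that holds for $M$ holds strictly for $M+U$.
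\end{lemma}

\begin{proof}
Each principal minor of $M+U$ is at least the product of the corresponding diagonal entries of $U$, by the expansion \eqref{expansion} for the submatrix. This proves the first assertion.

Consider the effect of adding $u>0$ to the single entry $M_{11}$. The numbers $m_2,m_3,\mu_1$ do not change, whereas $m_1,\mu_2,\mu_3,\delta$ increase by $u,\ um_3,\ um_2,\ u\mu_1$, respectively. Consequently,
\[
s_0^2\text{ and }s_1^2\text{ both increase by }u\mu_1,\qquad s_2^2\text{ and }s_3^2\text{ both increase by }um_2m_3 .
\]
Let $k'$ be the partner of $k$ in the pairing $\{0,1\},\{2,3\}$, and let $l,l'$ be the other pair. Then $(I_k)$ can be written as
\[
\max(s_k-s_{k'},0)\le s_l+s_{l'} .
\]
Since $\sqrt{a^2+c}-\sqrt{b^2+c}\le\max(a-b,0)$ for $a,b,c\ge0$, the left-hand side does not increase. The right-hand side does not decrease, and it increases strictly if all principal minors are positive. The same holds for the other two diagonal entries, with the corresponding pairings.

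Now add $U/2$ one entry at a time. This preserves $(I_k)$ and makes all principal minors positive. Adding the remaining $U/2$ one entry at a time then makes $(I_k)$ strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
We check condition (b) of Theorem~\ref{thm-sector} for $\theta=0$ and for $\theta=\pi/2$, using the identity $\chi_A(u+iy)=\chi_{A-\diag(u)}(iy)$.

Assume the conditions in (i), respectively (ii). For $u\in(0,\infty)^3$, Lemmas~\ref{lem-shift} and \ref{lem-imag}(i) show that $\chi_A(u+iy)\ne0$ for all $y\in(0,\infty)^3$, respectively for all $y\in\R^3$. This is condition (b).

Conversely, assume (b). Then \eqref{minors} holds by Lemma~\ref{lem-real}. If some $(I_k)$ fails for $M$, then it also fails for $M+\eps I$ with small $\eps>0$, and this matrix has strictly positive principal minors. Lemma~\ref{lem-imag}(ii) provides a zero $(\eps+iy_j)_j$ of $\chi_A$. It lies in $\Sigma_{\pi/2}^3$, and for $k=0$ it can be chosen in $\Sigma_0^3$. Hence (b) implies $(I_0)$ if $\theta=0$, and all four inequalities if $\theta=\pi/2$.
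\end{proof}

\section{Arbitrary dormancy times: proof of Theorem~\ref{thm-VL} and Corollary~\ref{cor-LV}}\label{app-VL}

We use the following theorem of Barvinok \cite{Ba01}. \emph{Let $r\ge1$ and $n\ge r+2$. Let $\mathcal L$ be an affine subspace of the real symmetric $n\times n$ matrices of codimension at most $\binom{r+2}2$. If the set of positive semidefinite matrices in $\mathcal L$ is nonempty and bounded, then it contains a matrix of rank at most $r$.}

\begin{proof}[Proof of Theorem~\ref{thm-VL}]
(i) Suppose that $\chi_A(z)=0$ with $\eps=\min_j\Re z_j>0$, and pick $v\in\C^n\setminus\{0\}$ with $Av=\diag(z)v$. For every positive diagonal $C=\diag(c)$,
\[
\Re\big(v^*C(A-\eps I)v\big)=\sum_jc_j(\Re z_j-\eps)|v_j|^2\ge0 .
\]
So $A-\eps I$ is not VL-stable. Thus \eqref{V} implies condition (b) of Theorem~\ref{thm-sector} with $\theta=\pi/2$.

(ii) By passing to $A\oplus(-I)$, we may assume $n=5$. Let $A$ be $\Gall$-stable, and suppose that $A'=A-\eps I$ is not VL-stable for some $\eps>0$. Let $c$ range over the probability vectors in $\R^5$ and $H$ over the real positive semidefinite matrices of trace one. With $C=\diag(c)$, consider the bilinear function
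\[
\Phi(c,H)=\sum_jc_j(A'H)_{jj}=\tfrac12\tr\big((CA'+A'^{\sf T}C)H\big).
\]
If $\max_H\Phi(c,H)<0$ for some $c$, then $CA'+A'^{\sf T}C$ is negative definite. Its diagonal entries are then nonzero, so all $c_j$ are positive and $A'$ is VL-stable, contrary to our assumption. By the minimax theorem, there is therefore an $H$ with $(A'H)_{jj}\ge0$ for all $j$.

The six equations $\tr X=1$ and $(A'X)_{jj}=(A'H)_{jj}$, $j=1,\dots,5$, define an affine subspace to which Barvinok's theorem applies with $r=2$. They thus have a solution $X=aa^{\sf T}+bb^{\sf T}$ with $a,b\in\R^5$. The vector $v=a+ib$ is nonzero and satisfies
\[
\Re\big(\overline{v_j}(A'v)_j\big)=(A'X)_{jj}\ge0\qquad\text{for all }j .
\]
Let $S=\{j\colon v_j\ne0\}$, and put $z_j=(Av)_j/v_j$ for $j\in S$. Then $\Re z_j\ge\eps$, and the principal submatrix $A_S$ satisfies $\chi_{A_S}((z_j)_{j\in S})=0$.

On the other hand, set the variables of $\chi_A$ outside $S$ equal to $T>0$ and divide by $T^{5-|S|}$. The resulting polynomials have no zero in $\Sigma_{\pi/2}^{S}$ by Theorem~\ref{thm-sector}. As $T\to\infty$, they converge locally uniformly to $\chi_{A_S}$, which is not identically zero. By Hurwitz's theorem, $\chi_{A_S}$ has no zero in $\Sigma_{\pi/2}^S$. This is a contradiction.

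(iii) It suffices to treat $n=6$. Index the coordinates by pairs $(m,\pm)$ with $m\in\{1,2,3\}$, and let $k<l$ be the other two elements of $\{1,2,3\}$. Define real $6\times3$ matrices $P$ and $Q$ by
\[
(Pw)_{m,\pm}=\frac{w_k\pm w_l}2,\qquad (Qw)_{m,\pm}=\frac{w_m}{\sqrt2}.
\]
Then $P^{\sf T}P=Q^{\sf T}Q=I$, and every row of $P$ and of $Q$ has squared norm $1/2$. We claim that $K=PQ^{\sf T}$ has the following property:
\begin{equation}\label{Kprop}
\text{for every }\xi\in\C^6\setminus\{0\}\text{ there is }j\text{ with }|(K\xi)_j|<|\xi_j| .
\end{equation}
Suppose that $|(K\xi)_j|\ge|\xi_j|$ for all $j$. Since $\|K\xi\|=\|Q^{\sf T}\xi\|\le\|\xi\|$, equality holds throughout. Hence $\xi=Qw$ for some $w\ne0$, and $K\xi=Pw$, and $|w_k\pm w_l|^2=2|w_m|^2$ for each $m$ and both signs. It follows that $\Re(w_k\overline{w_l})=0$ for all $k\ne l$ and that $|w_1|=|w_2|=|w_3|$. But the plane does not contain three nonzero pairwise orthogonal vectors. This proves \eqref{Kprop}.

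By compactness of the unit sphere, there is $\tau>1$ such that $\tau K$ also has property \eqref{Kprop}. In particular, $\tau K+I$ is invertible. Put
\[
A=(\tau K-I)(\tau K+I)^{-1}.
\]
Every $v\in\C^6$ can be written as $v=(\tau K+I)\xi$, and then $Av=(\tau K-I)\xi$. Thus
\begin{equation}\label{cayley}
\Re\big(\overline{v_j}(Av)_j\big)=\tau^2|(K\xi)_j|^2-|\xi_j|^2 .
\end{equation}
If $v\ne0$, this is negative for some $j$. So $Av=\diag(z)v$ is impossible when all $\Re z_j\ge0$. Therefore $A$ is stable, and it is $\Gall$-stable by Theorem~\ref{thm-sector}.

Suppose that $A$ satisfies \eqref{V}. Normalize the weights to have sum one, and let $\eps\to0$ along a sequence for which they converge. This gives a probability vector $c$ with $\sum_jc_jv_j(Av)_j\le0$ for all $v\in\R^6$. Use \eqref{cayley} with $\xi=Qe_m$, for which $K\xi=Pe_m$, and sum over $m=1,2,3$. We obtain $(\tau^2-1)/2\le0$, a contradiction.
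\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-LV}]
For small $\eps>0$, the matrix $A+\eps I$ is $\Gall$-stable. By Theorem~\ref{thm-VL}(ii), $A$ is VL-stable, and hence so is $B$. Choose $C=\diag(c)$ positive diagonal and $\kappa>0$ with $\xi^{\sf T}CB\xi\le-\kappa\|\xi\|^2$ for all $\xi\in\R^n$.

The solution remains strictly positive as long as it exists, since the integral in \eqref{model} is nonnegative. Define
\[
H_j(x)=x-x_j^*-x_j^*\log(x/x_j^*),\qquad G_j(s)=\int_s^\infty g_j(r)\,\d r .
\]
The function $H_j$ is nonnegative and convex, and $G_j$ is integrable because $g_j$ has a finite mean. So
\[
W(t)=\sum_jc_j\Big(H_j(x_j(t))+p_j\int_0^\infty G_j(s)H_j(x_j(t-s))\,\d s\Big)
\]
is finite and nonnegative. With $\xi=x(t)-x^*$, differentiation gives
\begin{multline*}
\dot W(t)=\xi^{\sf T}CB\xi-\sum_jc_jp_j\int_0^\infty g_j(s)\Big[H_j(x_j(t-s))-H_j(x_j(t))\\
-H_j'(x_j(t))\big(x_j(t-s)-x_j(t)\big)\Big]\d s .
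\end{multline*}
The square bracket is nonnegative by convexity, so $\dot W\le-\kappa\|\xi\|^2$. Hence the solution stays in a compact subset of $(0,\infty)^n$, exists for all times and has a bounded derivative. Moreover, $\int_0^\infty\|x(t)-x^*\|^2\,\d t<\infty$. A uniformly continuous integrable function tends to zero, so $x(t)\to x^*$.
\end{proof}

\section{Separating examples: proof of Proposition~\ref{prop-ex}}\label{app-ex}

\begin{proof}[Proof of part (i)]
Take
\[
A=-\begin{pmatrix}1&3&0\\0&1&3\\4&0&4\end{pmatrix}.
\]
For $u\in[0,\infty)^3$, the characteristic polynomial of $A-\diag(u)$ is $(\lambda+a_1)(\lambda+a_2)(\lambda+a_3)+36$, where $a_1,a_2\ge1$ and $a_3\ge4$. By the Routh--Hurwitz criterion, this matrix is stable if and only if $(a_1+a_2)(a_1+a_3)(a_2+a_3)>36$. The product is at least $50$, so $A$ is stable and Turing-stable. However, $s_1=s_2=s_3=2$ and $s_0=\sqrt{40}>6$. By Theorem~\ref{thm-three}(i), $A$ is not $\Gexp$-stable.
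\end{proof}

The other two examples belong to one family. For $t\in(0,\pi/8]$, put $a=\tan^2t$ and $b=1-a$, and define
\[
A_3=-\begin{pmatrix}1&0&1\\ b&1&1\\ b&b&1\end{pmatrix},\qquad
A_4=-\begin{pmatrix}1&0&0&1\\ b&1&0&1\\ b&b&1&1\\ ab&ab&ab&a\end{pmatrix},\qquad
\varphi(z)=\frac{z+a}{z+1}.
\]

\begin{lemma}\label{lem-family}
Let $n\in\{3,4\}$, $\gamma_3=1$ and $\gamma_4=a$. If all $\Re z_j\ge0$, then $\chi_{A_n}(z)=0$ is equivalent to
\begin{equation}\label{family}
z_n=-\gamma_n\,\varphi(z_1)\cdots\varphi(z_{n-1}).
\end{equation}
If $z=re^{i\alpha}$ with $r>0$ and $\alpha\in[0,\pi/2]$, then $0<|\varphi(z)|\le1$ and
\begin{equation}\label{phase}
0\le\arg\varphi(z)\le\arg(z+a)\le\alpha,\qquad \tan\arg\varphi(z)\le\frac{\cos 2t\,\sin\alpha}{\sin2t+\cos\alpha}.
\end{equation}
Equality holds in the last inequality for $r=\sqrt a$. Both $A_3$ and $A_4$ are D-stable.
\end{lemma}

\begin{proof}
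Solve the first $n-1$ equations of $(\diag(z)-A_n)v=0$ with $v_n=1$, and put $\rho_j=1+b(v_1+\dots+v_j)$ and $\rho_0=1$. The $j$th equation is $(z_j+1)v_j=-\rho_{j-1}$, so that $\rho_j=\varphi(z_j)\rho_{j-1}$. The left-hand side of the last equation is $z_n+\gamma_n\rho_{n-1}$. By the Schur complement formula,
\[
\chi_{A_n}(z)=\Big(z_n+\gamma_n\prod_{j<n}\varphi(z_j)\Big)\prod_{j<n}(z_j+1),
\]
which proves \eqref{family}.

The bound on $|\varphi|$ and the first part of \eqref{phase} follow from $0<a<1$. Expanding $(z+a)(\overline z+1)$ gives
\[
\tan\arg\varphi(z)=\frac{(1-a)\sin\alpha}{r+a/r+(1+a)\cos\alpha}.
\]
The second part of \eqref{phase} now follows from $r+a/r\ge2\sqrt a$, together with $(1-a)/(1+a)=\cos2t$ and $2\sqrt a/(1+a)=\sin2t$.

Equation \eqref{family} requires that $z_n\ne0$ and that
\begin{equation}\label{beta}
\beta(z):=\sum_{j<n}\arg\varphi(z_j)-\arg z_n\equiv\pi\pmod{2\pi}.
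\end{equation}
An eigenvalue $\lambda$ of $\diag(d)A_n$ with $d\in(0,\infty)^n$, $\Re\lambda\ge0$ and $\Im\lambda\ge0$ would yield a solution $z_j=\lambda/d_j$, all of whose coordinates have the same argument. Then $\arg\varphi(z_1)\le\arg z_n$ by \eqref{phase}. The remaining terms of the sum are at most two in number and lie in $[0,\pi/2)$. So $-\pi/2\le\beta(z)<\pi$, which contradicts \eqref{beta}. Hence $A_n$ is D-stable.
\end{proof}

The upper bound for $\tan\arg\varphi$ in \eqref{phase} increases in $\alpha$. Together with $\varphi(\overline z)=\overline{\varphi(z)}$, this gives
\begin{equation}\label{maxphase}
|\arg\varphi(z)|\le\frac\pi2-2t=\arg\varphi(i\sqrt a)\qquad\text{whenever }\Re z\ge0 .
\end{equation}

\begin{proof}[Proof of part (ii)]
Take $A_3$ with $t=\theta_0/4$, and let $\theta=\theta(\G)$.

Assume first that $\theta\le4t$, and let $z\in\Sigma_\theta^3$. By \eqref{maxphase},
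\[
\beta(z)<\pi-4t+\theta\le\pi .
\]
For a lower bound, put $\sigma=\sin2t\le1/\sqrt2$. For $0\le\alpha\le4t$, the last expression in \eqref{phase} is at most
\[
\frac{\cos2t\,\sin4t}{\sin2t+\cos4t}=\frac{2\sigma(1+\sigma)}{1+2\sigma}\le1 .
\]
By conjugation, $\arg\varphi\ge-\pi/4$ on $\Sigma_\theta$. Since $\arg z_3<\pi/2$, we obtain $\beta(z)>-\pi$. So \eqref{beta} is impossible, and $A_3$ is $\G$-stable by Theorem~\ref{thm-sector}.

Assume now that $\theta>4t$. As $w\in\Sigma_0$ tends to $i\sqrt a$, the argument of $-\varphi(w)^2$ tends to $-4t$ by \eqref{maxphase}. Hence $(w,w,-\varphi(w)^2)$ lies in $\Sigma_\theta^3$ for some $w$. This point solves \eqref{family}, so $A_3$ is not $\G$-stable.
\end{proof}

\begin{proof}[Proof of part (iii)]
Take $A_4$ with $a=1/16$, that is, $t=\arctan(1/4)$. It is D-stable by Lemma~\ref{lem-family}.

Suppose that $A_4-\diag(u)$, with all $u_j>0$, has an eigenvalue $\lambda$ with $\Re\lambda\ge0$ and $\Im\lambda\ge0$. Then $z_j=\lambda+u_j$ solves \eqref{family}, and so $\Im\lambda\le|z_4|\le a$. It follows that $0\le\arg\varphi(z_j)\le\arg(z_j+a)\le\pi/4$ for $j\le3$. Thus $-\pi/2\le\beta(z)\le3\pi/4$, which contradicts \eqref{beta}. Hence $A_4$ is Turing-stable.

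Finally, $2t<1/2<\pi/6$, so \eqref{maxphase} provides $w\in\Sigma_0$ close to $i\sqrt a$ with $\arg\varphi(w)\in(\pi/3,\pi/2)$. Then $-a\varphi(w)^3\in\Sigma_0$, and $(w,w,w,-a\varphi(w)^3)$ is a zero of $\chi_{A_4}$ in $\Sigma_0^4$. By Theorem~\ref{thm-sector}, $A_4$ is not $\Gexp$-stable.
\end{proof}

\end{document}
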